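\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pa}{\partial}
\numberwithin{equation}{section}

\title[Soliton resolution in 6D]{An elementary proof of soliton resolution for the radial quadratic wave equation in dimension 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collot, Duyckaerts, Kenig and Merle that a radial solution of the quadratic wave equation on $\RR^6$, bounded in the energy space, splits asymptotically into rescaled ground states and radiation. Integration along characteristics shows that all rescaled limits of the solution are non-radiative. We prove that non-radiative solutions are stationary, by averaging the self-similar energy identity over the vertex of the light cone. The proof uses no channel of energy estimate, no modulation or spectral theory near the ground state, and no previously known resolution along a sequence of times. It treats both quadratic nonlinearities, and both global and blow-up solutions, at once.
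\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns real, radial solutions of the energy-critical wave equation
\begin{equation}\label{NLW}
\pa_t^2u-\Delta u=f(u),\qquad x\in\RR^6,
\end{equation}
where $f(u)=|u|u$ or $f(u)=u^2$. The pair $\vec u=(u,\pa_tu)$ takes values in $\HHH=\dot H^1(\RR^6)\times L^2(\RR^6)$, and we write $r=|x|$. The ground state and its rescalings are
$$W(x)=\Big(1+\frac{|x|^2}{24}\Big)^{-2},\qquad W_{(\lambda)}(x)=\frac1{\lambda^2}W\Big(\frac x\lambda\Big).$$
Set $\SSS=\{-1,1\}$ if $f(u)=|u|u$, and $\SSS=\{1\}$ if $f(u)=u^2$. Then $\iota W_{(\lambda)}$ is a stationary solution for all $\iota\in\SSS$ and $\lambda>0$.

\subsection{Background on soliton resolution for critical waves}

Soliton resolution is the statement that a bounded solution eventually consists of decoupled solitons and a linear wave. For the radial energy-critical wave equation it was proved by Duyckaerts, Kenig and Merle in dimension $3$ \cite{DuKeMe13} and then in all odd dimensions \cite{DuKeMe23}. Dimension $4$ is due to Duyckaerts, Kenig, Martel and Merle \cite{DuKeMaMe22}, and dimension $6$ to Collot, Duyckaerts, Kenig and Merle \cite{CoDuKeMe24}. Jendrej and Lawrie \cite{JeLa23} then treated all dimensions $N\geq4$ by another method. See \cite{Cote25} for a survey.

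Without symmetry, the resolution along one sequence of times is proved in \cite{DuJiKeMe17} for $N=3,4,5$. For bounded global solutions in dimension $3$, Chen, Holmer and Shen \cite{ChHoSh26} recently obtained it along a subsequence of any prescribed sequence, by an argument that uses times on both sides of the prescribed one.

\subsection{Background on the proofs in dimension 6}

We know of two proofs for \eqref{NLW}. Both begin with the resolution along one sequence of times, due to Jia and Kenig \cite{JiKe17}, which relies on nonlinear profile decompositions. Both must then exclude collisions of solitons between these times.

In \cite{CoDuKeMe24} this is done with channel of energy estimates for the linearization at a multisoliton \cite{CoDuKeMe23a} and a classification of small non-radiative solutions outside a cone \cite{CoDuKeMe23b}. They lead to differential inequalities for the scales of the solitons, and these to a contradiction. In \cite{JeLa23}, a localized virial identity is integrated over minimal collision intervals. Its errors are controlled by a modulation analysis that follows the interactions and the unstable modes of the solitons.

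\subsection{Main results and ideas of proofs}

We give new proofs of the two theorems of \cite{CoDuKeMe24}.

\begin{theorem}[Rigidity]\label{T:rigidity}
Let $u$ be a radial solution of \eqref{NLW} on $\RR$ with $\sup_t\|\vec u(t)\|_\HHH<\infty$. Suppose that $u$ is neither $0$ nor one of the $\iota W_{(\lambda)}$, $\iota\in\SSS$, $\lambda>0$. Then there are $R_0,\eta_0>0$ and $t_0\in\RR$ such that
$$\int_{|x|>R_0+|t-t_0|}|\nabla_{t,x}u(t,x)|^2dx\geq\eta_0$$
for all $t>t_0$, or for all $t<t_0$.
\end{theorem}

\begin{theorem}[Soliton resolution]\label{T:main}
Let $u$ be a radial solution of \eqref{NLW}, with maximal time of existence $T_+$, such that $\limsup_{t\uparrow T_+}\|\vec u(t)\|_\HHH<\infty$. There are an integer $J\geq0$, signs $\iota_1,\dots,\iota_J\in\SSS$ and positive functions $\lambda_1,\dots,\lambda_J$ for which the following holds as $t\uparrow T_+$.
\begin{enumerate}
\item If $T_+<\infty$, then $J\geq1$, $\lambda_J(t)\ll\dots\ll\lambda_1(t)\ll T_+-t$, and for some $(v_0,v_1)\in\HHH$,
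$$\Big\|\vec u(t)-(v_0,v_1)-\sum_{j=1}^J\big(\iota_jW_{(\lambda_j(t))},0\big)\Big\|_\HHH\longrightarrow0.$$
\item If $T_+=\infty$, then $\lambda_J(t)\ll\dots\ll\lambda_1(t)\ll t$, and for some finite energy solution $v_L$ of $\pa_t^2v_L=\Delta v_L$,
$$\Big\|\vec u(t)-\vec v_L(t)-\sum_{j=1}^J\big(\iota_jW_{(\lambda_j(t))},0\big)\Big\|_\HHH\longrightarrow0.$$
\end{enumerate}
\end{theorem}

The proof has three parts.

\smallskip
- \emph{Rescaled limits are non-radiative.} The function $r^{5/2}u$ solves a one-dimensional wave equation with a source of size $r^{-3/2}$, which is integrable along light rays. Hence $(\pa_t\pm\pa_r)(r^{5/2}u)$ is a fixed $L^2$ function of $r\pm t$, up to $O(r^{-1/2})$. The fixed function disappears when one rescales around times $t_n\to T_+$. Every limit therefore satisfies $|\nabla_{t,x}u|\lesssim r^{-3}$, and we take this bound as the definition of a non-radiative solution.

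\smallskip
- \emph{Non-radiative solutions are stationary} (Proposition \ref{P:Liouville}). Let $e$ be the energy density at $t=0$, and
$$\AAA(T)=\int_0^T\frac{T\,e(r)}{\sqrt{T^2-r^2}}\,dr-\int_0^\infty e(r)\,dr.$$
We apply the self-similar energy identity in the forward cone with vertex at time $-T$ and in the backward cone with vertex at time $T$. If $\pa_tu\not\equiv0$, this gives $\AAA(T)\gtrsim1/T$ for large $T$. But Fubini's theorem shows that $\int_0^L\AAA(T)\,dT$ is bounded above, because $e(r)\geq0$ for large $r$.

\smallskip
- \emph{Conclusion.} Along any sequence of times, after extraction, $u$ minus its radiation is then a sum of ground states up to an error that is small in $L^3$. Continuity of the potential energy fixes their number. One virial identity shows that the error is small in $\HHH$.

\subsection{Novelties}

What is new is Proposition \ref{P:Liouville} and its proof by averaging over the vertex. It applies to weak solutions on $\{r>0\}$, which need not conserve energy, so the Arzel\`a--Ascoli theorem suffices to produce the limits. It does not assume that the solution is close to a multisoliton, so no interaction between solitons is ever computed. Apart from textbook analysis, we use only the local Cauchy theory and the decay of free waves, both stated in \S\ref{Sub:notations}.

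Several ideas are borrowed, although we prove all that we need of them. The scheme of weak limits followed by a Liouville theorem goes back to Martel and Merle \cite{MaMe00}, and the role of non-radiative solutions to \cite{DuKeMe13,DuKeMe23}. Their gain of regularity, and the polynomial form of non-radiative free waves, are known from the channel of energy literature; see \cite{CoDuKeMe23b} and its references. Radiation fields are due to Friedlander \cite{Fr80}; for their construction along characteristics for radial semilinear waves see Shen \cite{Sh19}. The absence of energy in the self-similar region was proved by other means in \cite{ChTZ93,CoKeLaSc18,JiKe17}. The weighted energy identity \eqref{weighted} is the self-similar one used by Kenig and Merle \cite{KeMe08}, after Merle and Zaag \cite{MeZa03}; see also \cite{StTa10} for wave maps. The extraction of bubbles is the usual elliptic one \cite{St84}, and virial identities serve to remove the remainder in \cite{JiKe17,DuJiKeMe17}.

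\section{Preliminaries}

\subsection{Notations and local well-posedness}\label{Sub:notations}

We use two standard facts.

\smallskip
(F1) Data in $\HHH$ give rise to a unique maximal solution of \eqref{NLW}. It is continuous with values in $\HHH$ and conserves energy. If $T_+<\infty$, then $\vec u(t)$ has no limit in $\HHH$ as $t\to T_+$. See \cite{BuCzLiPaZh13}. In dimension $6$ the solution is obtained by a contraction in the Strichartz space $L^2_tL^4_x$, which is the same for both nonlinearities.

\smallskip
(F2) A finite energy free wave $v$ on $\RR^6$ satisfies
$$\|v(t)\|_{L^3}+\int_{|x|<t/2}\Big(|\nabla_{t,x}v|^2+\frac{v^2}{|x|^2}\Big)dx\underset{t\to\infty}{\longrightarrow}0.$$
By the Sobolev and Hardy inequalities this reduces to data with Fourier transform in $C_c^\infty(\RR^6\setminus\{0\})$, for which it follows from stationary phase.

\smallskip
We work with $\psi=r^2u$, which solves
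\begin{equation}\label{eqpsi}
\psi_{tt}-\psi_{rr}-\frac1r\psi_r+\frac{4\psi-f(\psi)}{r^2}=0,\qquad r>0.
\end{equation}
This equation is invariant under $\psi\mapsto\psi(t_0\pm\lambda t,\lambda r)$. The ground state $W_{(\lambda)}$ becomes $Q_\lambda=Q(\cdot/\lambda)$, where $Q=r^2W$ increases to the value $Q(\sqrt{24})=6$ and then decreases. Let $F(\psi)=\frac13\psi f(\psi)$, so that $F'=f$, and define the densities
\begin{gather*}
\nn=r(\psi_t^2+\psi_r^2)+\frac{4\psi^2}r,\qquad e=\frac\nn2-\frac{F(\psi)}r,\\
p=r\psi_t\psi_r,\qquad\tilde e=r(\psi_t^2+\psi_r^2)-e.
\end{gather*}
We set
$$\|\vec\psi\|_{\EEE(r_1,r_2)}^2=\int_{r_1}^{r_2}\nn\,dr,\qquad E(\vec\psi)=\int_0^\infty e\,dr,$$
and write $\EEE=\EEE(0,\infty)$ and $\|\psi\|_H=\|(\psi,0)\|_\EEE$. An integration by parts gives $\|\vec u\|_\HHH^2=|\mathbb S^5|\,\|\vec\psi\|_\EEE^2$, and $|\mathbb S^5|\,E$ is the energy of $u$. In the variable $\log r$, the space $H$ is $H^1(\RR)$. Thus its elements are continuous and vanish at $0$ and $\infty$, and their supremum on $(0,a)$ or $(a,\infty)$ is controlled by their norm on that interval.

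\begin{definition}
A \emph{weak solution} on an open interval $I$ is a distributional solution of \eqref{eqpsi} on $I\times(0,\infty)$ such that $\vec\psi$ is continuous from $I$ to $(H^1_{\rm loc}\times L^2_{\rm loc})(0,\infty)$ and $\sup_I\|\vec\psi(t)\|_\EEE<\infty$.
\end{definition}

Constants may depend on this supremum. A weak solution is bounded, so $|e|+|\tilde e|+|p|\lesssim\nn$. It satisfies
\begin{equation}\label{Holder}
|\psi(t,r)-\psi(t',r')|^2\lesssim\frac{|t-t'|+|r-r'|}{\min(r,r')},
\end{equation}
and, in distributions on $I\times(0,\infty)$,
\begin{gather}
\pa_te=\pa_rp,\qquad\pa_t(rp)=\pa_r(r\tilde e)-r\psi_t^2,\label{laws}\\
\pa_t(2rp+r\psi\psi_t)=\pa_r(2r\tilde e+r\psi\psi_r)-2e+\frac{F(\psi)}r.\label{virial}
\end{gather}
See Appendix \ref{A:computations}. In the rest of this section we also allow $f=0$.

\subsection{Integration along characteristics}

Let
$$D_\pm\psi=(\pa_t\pm\pa_r)(r^{1/2}\psi),\qquad h(\psi)=f(\psi)-\tfrac{15}4\psi.$$
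Then $\nn\approx(D_+\psi)^2+(D_-\psi)^2+\psi^2/r$, and \eqref{eqpsi} reads
\begin{equation}\label{transport}
(\pa_t\mp\pa_r)D_\pm\psi=r^{-3/2}h(\psi).
\end{equation}
For a weak solution, $|h(\psi)|\lesssim|\psi|\lesssim1$.

\begin{lemma}\label{L:rays}
Let $\psi$ be a weak solution on $(0,b)$, $0<b\leq\infty$. There are $G_\pm\in L^2(\RR)$ such that, for all $t$ and almost all $r$,
\begin{align}
D_+\psi(t,r)&=G_+(r+t)+\int_0^t\frac{h(\psi(t-s,r+s))}{(r+s)^{3/2}}\,ds,\label{ray+}\\
D_-\psi(t,r)&=G_-(r-t)-\int_0^{b-t}\frac{h(\psi(t+s,r+s))}{(r+s)^{3/2}}\,ds.\label{ray-}
\end{align}
Both integrals are $O(r^{-1/2})$, and $\|G_\pm\|_{L^2}\leq C\sup_t\|\vec\psi(t)\|_\EEE$ with an absolute constant $C$. As $t\to0$, $\vec\psi(t)$ converges in $H^1_{\rm loc}\times L^2_{\rm loc}$ to some $\vec\psi(0)\in\EEE$.
\end{lemma}

\begin{proof}
By \eqref{transport}, the formulas define functions of one variable, $G_+$ on $(0,\infty)$ and $G_-$ on $(-b,\infty)$. We extend them by zero. On compact subsets of these intervals, $G_+$ is the $L^2$ limit of $D_+\psi(t,\cdot-t)$ as $t\to0$, and $G_-$ is that of $D_-\psi(t,\cdot+t)$ as $t\to b$. This gives the $L^2$ bounds. The convergence as $t\to0$ follows from \eqref{Holder} and the two formulas, and $\vec\psi(0)\in\EEE$ by Fatou's lemma.
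\end{proof}

\subsection{The self-similar region}

\begin{lemma}\label{L:selfsimilar}
Let $\psi$ be a weak solution on $(0,b)$. Let $t_*=0$, or $t_*=b=\infty$. As $\lambda\to t_*$, $\psi(\lambda t,\lambda r)\to0$ locally uniformly in $(t,r)\in[0,\infty)\times(0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{Holder} and Arzel\`a--Ascoli, it suffices to show that any locally uniform limit $\Psi$ along a sequence $\lambda_n\to t_*$ is zero. Since $\psi(0)\in H$, we have $\Psi(0,\cdot)=0$. The rescaling replaces $G_\pm$ by $\lambda_n^{1/2}G_\pm(\lambda_n\cdot)$, which tends weakly to $0$ in $L^2$. By dominated convergence, $\Psi$ satisfies \eqref{ray+} and \eqref{ray-} with $G_\pm=0$ and $b=\infty$.

In particular $w=r^{1/2}\Psi$ is $C^1$ up to $t=0$, where $w=0$ and $w_t+w_r=0$. So its Cauchy data vanish. Since $|w_{tt}-w_{rr}|\lesssim|w|/r^2$, d'Alembert's formula and Gronwall's lemma give $w=0$ for $r\geq t$.

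To enter the cone, fix $a>0$ and let $m(\sigma)=\sup_{r\geq a}|w(r+\sigma,r)|$ for $\sigma\geq0$. By \eqref{ray-},
$$|(w_t-w_r)(r+\sigma,r)|\lesssim\min\big(a^{-1/2},a^{-1}m(\sigma)\big),\qquad r\geq a.$$
Integrate along the segment $(r+\sigma-s,r+s)$, $0\leq s\leq\sigma/2$, which ends on the cone. The first bound shows that $m$ is locally bounded. The second gives $m(\sigma)\lesssim a^{-1}\int_0^\sigma m$. Hence $m=0$, and $a$ was arbitrary.
\end{proof}

\section{Non-radiative solutions}

\begin{definition}\label{D:NR}
A \emph{non-radiative solution} is a locally Lipschitz distributional solution of \eqref{eqpsi} on $\RR\times(0,\infty)$ such that $|\psi|+r|\nabla_{t,r}\psi|$ and $\|\vec\psi(t)\|_\EEE$ are essentially bounded.
\end{definition}

\begin{proposition}\label{P:Liouville}
The only non-radiative solutions are $0$ and $\iota Q_\lambda$, with $\iota\in\SSS$ and $\lambda>0$.
\end{proposition}

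Throughout this section, $\psi$ is a non-radiative solution.

\subsection{Regularity and behavior far from the origin}

Consider, for functions $\phi$ and $S$ on $\RR\times(0,\infty)$, the pair of identities
\begin{equation}\label{NR}
D_\pm\phi(t,r)=\pm\int_0^\infty\frac{S(t\mp s,r+s)}{(r+s)^{3/2}}\,ds.
\end{equation}
They hold for $(\phi,S)=(\psi,h(\psi))$. Indeed, by \eqref{transport} the difference of the two sides depends only on $r\pm t$, and it is $O(r^{-1/2})$. It follows that $\psi$ is $C^1$, and then, by differentiating under the integral, that $\psi$ is $C^2$. By Fatou's lemma $\|\vec\psi(t)\|_\EEE$ is bounded for all $t$, so $\psi$ is a weak solution on $\RR$.

We have, for every $K\geq1$,
\begin{equation}\label{decay}
\lim_{r\to\infty}\ \sup_{|t|\leq Kr}\big(|\psi|+r|\nabla_{t,r}\psi|\big)=0.
\end{equation}
For $|\psi|$ this is Lemma \ref{L:selfsimilar}, applied to $\psi(\pm t,r)$. For the gradient it then follows from \eqref{NR}, since the rays in \eqref{NR} do not leave the sector $\{|t|\leq Kr\}$.

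Now let
$$\phi=t\psi_t+r\psi_r,\qquad\text{so that}\quad|\phi|\lesssim1+|t|/r.$$
Writing \eqref{NR} for $\psi(\lambda t,\lambda r)$ and differentiating at $\lambda=1$, we see that $\phi$ satisfies \eqref{NR} with $S=h'(\psi)\phi$. We measure $\phi$ near the axis and away from it by the finite quantities
\begin{align*}
B(R)&=\frac1{R^3}\int_R^{2R}\!\!\int_0^{R/2}\phi^2\,r\,dr\,dt,\\
M(R)&=\sup\big\{(R/r)^{1/4}|\phi(t,r)|\ :\ r\geq R/2,\ |t|\leq2r\big\}.
\end{align*}
By \eqref{decay}, $M(R)\to0$ as $R\to\infty$. By \eqref{NR},
\begin{equation}\label{nearcone}
|\phi|+r|\phi_r|\leq CM(R)\quad\text{for }R\leq t\leq2R,\ t/2\leq r\leq t,
\end{equation}
where $C$ depends only on $\sup|\psi|$.

\subsection{A weighted energy}

For $t>0$, let
$$\Theta(t)=\int_0^t\frac{te+rp}{\sqrt{t^2-r^2}}\,dr-\int_0^\infty e\,dr.$$
The two weights on $e$ agree at $r=0$. For this reason a possible flux of energy through the axis will play no role.

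\begin{lemma}\label{L:monotone}
We have $\Theta(t)\to0$ as $t\to\infty$. Moreover, for all $R>0$,
$$\Theta(2R)-\Theta(R)\leq-\tfrac18B(R)+C_1M(R)^2,$$
where $C_1>0$ depends only on $\sup|\psi|$.
\end{lemma}

\begin{proof}
Write $y=r/t$ and $\rho(y)=(1-y^2)^{-1/2}$. Note that $\rho\in L^1(0,1)$ and $\rho'(y)\geq y$.

\smallskip
\noindent\textbf{Step 1.} \emph{The limit.} Let $\eps>0$ be small. The region $y<\eps$ contributes $O(\eps)$ to $\Theta(t)$. The region $\eps<y<1/\eps$ contributes $o(1)$, because $t\,\nn\to0$ uniformly there by \eqref{decay}. Finally, by \eqref{laws} and $|p|\lesssim1/r$,
$$\int_{t/\eps}^\infty e(t,r)\,dr=\int_{t/\eps}^\infty e(0,r)\,dr-\int_0^tp(s,t/\eps)\,ds=o(1)+O(\eps).$$

\noindent\textbf{Step 2.} \emph{The inequality.} From \eqref{laws} one obtains, for $0<r<t$ (see Appendix \ref{A:computations}),
\begin{equation}\label{weighted}
\pa_t\big(\rho\,(e+yp)\big)-\pa_r\big(\rho\,(p+y\tilde e)\big)=-\frac{\rho'(y)}{t^2}\,\phi^2.
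\end{equation}
For $0<a<R/2$, $\frac12<\beta<1$ and $R\leq t\leq2R$, let
$$\Theta_{a,\beta}(t)=\int_a^{\beta t}\rho\,(e+yp)\,dr-\int_a^\infty e\,dr.$$
The last integral has derivative $-p(t,a)$, since $|p|\lesssim1/r$. Therefore
\begin{multline}\label{derivative}
\Theta_{a,\beta}'(t)=-\frac1t\int_{a/t}^\beta\rho'\phi^2\,dy+\Big[\rho\,\big((1+y^2)p+y(e+\tilde e)\big)\Big]_{y=\beta}\\
-\Big[(\rho-1)p+\rho y\tilde e\Big]_{r=a}.
\end{multline}
The expression in the first bracket factors as
$$\rho r(\psi_t+y\psi_r)(y\psi_t+\psi_r)=\rho y\phi\Big(\frac{y\phi}t+(1-y^2)\psi_r\Big).$$
At $y=\beta$ this is $\rho\phi^2/t+O(\sqrt{1-\beta^2}/t)$. Its singular part cancels that of the integral: integrating by parts and using \eqref{nearcone},
$$\big[\rho\phi^2\big]_{y=\beta}-\int_{1/2}^\beta\rho'\phi^2\,dy=\big[\rho\phi^2\big]_{y=1/2}+\int_{1/2}^\beta\rho\,\pa_y(\phi^2)\,dy\leq C_1M(R)^2.$$
The second bracket in \eqref{derivative} is $O(a\,\nn(t,a)/R)$. Using $\rho'\geq y$ on the remaining part of the integral, we get
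$$\Theta_{a,\beta}'(t)\leq-\frac1{8R^3}\int_a^{R/2}\phi^2\,r\,dr+\frac{C_1}RM(R)^2+\frac CR\Big(\sqrt{1-\beta^2}+a\,\nn(t,a)\Big).$$
Since $\nn$ is integrable on $(R,2R)\times(0,\infty)$, we have $a\int_R^{2R}\nn(t,a)\,dt\to0$ along some sequence $a\to0$. Integrate over $(R,2R)$, let $\beta\to1$, and let $a\to0$ along this sequence.
\end{proof}

\subsection{Absorption of the error term}

We now move the vertex of the cone. For $T>0$, denote by $\phi_T$, $B_T$, $M_T$, $\Theta_T$ the objects above for the non-radiative solution $\psi(t-T,r)$. Lemma \ref{L:monotone} applies to them with the same $C_1$.

\begin{lemma}\label{L:absorb}
For every $\delta>0$ there is $T_0$ such that, whenever $R\geq T\geq T_0$,
$$M_T(R)^2\leq\delta B_T(R)+2^{-1/2}M_T(2R)^2.$$
\end{lemma}

\begin{proof}
Suppose that the inequality fails for some $R_n\geq T_n\to\infty$, and set
$$\phi_n(t,r)=\frac{\phi_{T_n}(R_nt,R_nr)}{M_{T_n}(R_n)},\qquad q_n(t,r)=h'\big(\psi(R_nt-T_n,R_nr)\big).$$
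Then $\phi_n$ satisfies \eqref{NR} with $S=q_n\phi_n$. The $q_n$ are uniformly bounded, and tend pointwise to $h'(0)=-\frac{15}4$ by \eqref{decay}. The supremum of $r^{-1/4}|\phi_n|$ on $\{r\geq\frac12,\ |t|\leq2r\}$ is $1$. As the inequality fails, the supremum over the part where $r\geq1$ is less than $1$, and
\begin{equation}\label{normalized}
\max_{\frac12\leq r\leq1,\ |t|\leq2r}r^{-1/4}|\phi_n|=1,\qquad\int_1^2\!\!\int_0^{1/2}\phi_n^2\,r\,dr\,dt\leq\frac1\delta.
\end{equation}

Fix $A\geq1$ and let $\mu(r)=\max_{|t|\leq r+A}r^{1/2}|\phi_n(t,r)|$. For $r\geq A$ we have $\mu(r)\leq r^{3/4}$. The rays in \eqref{NR} do not leave $\{|t|\leq r+A\}$, so on this set $|\pa_r(r^{1/2}\phi_n)|\lesssim\int_r^\infty\mu(s)s^{-2}ds$. Integrating from $r$ to $A$,
$$\mu(r)\lesssim A^{3/4}+A\int_r^A\mu(s)\,\frac{ds}{s^2},\qquad0<r\leq A.$$
Gronwall's lemma now gives, uniformly in $n$,
$$|\phi_n|\leq C_Ar^{1/4}\quad\text{on}\quad\Omega_A=\{r\geq1/A,\ |t|\leq r+A\}.$$
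By \eqref{NR}, the gradients of the $\phi_n$ are locally uniformly bounded as well. A subsequence therefore converges locally uniformly on $\RR\times(0,\infty)$. The limit obeys the same bounds on each $\Omega_A$, and satisfies \eqref{normalized}. By dominated convergence it satisfies \eqref{NR}, with $S$ equal to $-\frac{15}4$ times itself. Lemma \ref{L:linear} in Appendix \ref{A:linear} shows that it vanishes, contrary to the first part of \eqref{normalized}.
\end{proof}

\subsection{Proof of Proposition \ref{P:Liouville}}

\noindent\textbf{Step 1.} \emph{A lower bound for distant vertices.} Let $\theta=2^{-1/2}$, and apply Lemma \ref{L:absorb} with $\delta=(1-\theta)/(16C_1)$. With $C_2=C_1\theta/(1-\theta)$, its conclusion becomes
$$C_1M_T(R)^2\leq\tfrac1{16}B_T(R)+C_2\big(M_T(2R)^2-M_T(R)^2\big).$$
By Lemma \ref{L:monotone}, the function $\Gamma=\Theta_T-C_2M_T^2$ thus satisfies
$$\Gamma(2R)\leq\Gamma(R)-\tfrac1{16}B_T(R),\qquad R\geq T\geq T_0,$$
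and it tends to $0$ at infinity. Summing over $R=2^kT$, $k\geq0$, we obtain $\Theta_T(T)\geq\Gamma(T)\geq\frac1{16}B_T(T)$. In terms of $\psi$, this says
\begin{multline}\label{lower}
\int_0^T\frac{Te(0,r)+rp(0,r)}{\sqrt{T^2-r^2}}\,dr-\int_0^\infty e(0,r)\,dr\\
\geq\frac1{16T}\int_0^T\!\!\int_0^{T/2}\Big(\psi_t+\frac{t\psi_t+r\psi_r}T\Big)^2r\,dr\,dt.
\end{multline}

\noindent\textbf{Step 2.} \emph{Averaging over the vertex.} Let
$$\AAA(T)=\int_0^T\frac{Te(0,r)}{\sqrt{T^2-r^2}}\,dr-\int_0^\infty e(0,r)\,dr.$$
Reversing time preserves $e(0,\cdot)$ and changes the sign of $p(0,\cdot)$. Add \eqref{lower} to the same inequality for $\psi(-t,r)$. By Fatou's lemma,
$$\liminf_{T\to\infty}T\AAA(T)\geq\frac1{32}\int_\RR\int_0^\infty\psi_t^2\,r\,dr\,dt.$$
On the other hand, $e(0,\cdot)\in L^1$. By Fubini's theorem, $\AAA$ is integrable on $(0,L)$ and
$$\int_0^L\AAA(T)\,dT=-\int_0^\infty\Big(L-\sqrt{(L^2-r^2)_+}\Big)\,e(0,r)\,dr.$$
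The weight on the right lies between $0$ and $r$. Also $e\geq0$ wherever $|\psi|\leq6$, so $e(0,r)\geq0$ for $r$ beyond some $r_0$. Hence
$$\int_0^L\AAA(T)\,dT\leq\int_0^{r_0}r\,|e(0,r)|\,dr\quad\text{for all }L.$$
Since $1/T$ is not integrable at infinity, $\liminf T\AAA(T)\leq0$. Thus $\psi_t\equiv0$.

\smallskip
\noindent\textbf{Step 3.} \emph{Stationary solutions.} In the variable $s=\log r$ we now have $\psi_{ss}=4\psi-f(\psi)$ and $\psi\in H^1(\RR)$. The quantity $\frac12\psi_s^2-2\psi^2+F(\psi)$ is constant and integrable, hence zero. If $\psi\not\equiv0$, then at a maximum of $|\psi|$ we have $\psi_s=0$ and $f(\psi)=6\psi$, that is, $\psi=6\iota$ with $\iota\in\SSS$. By uniqueness for the differential equation, $\psi=\iota Q_\lambda$ for some $\lambda>0$. \qed

\section{Proof of the soliton resolution}

\subsection{Setting and extraction of the radiation}

Let $u$ be as in Theorem \ref{T:main}. If $T_+=\infty$, we translate time so that $u$ is defined on $[0,\infty)$, and set $t_*=b=\infty$. If $T_+<\infty$, we replace $u(t)$ by $u(T_+-t)$, which is defined on some interval $(0,b]$, and set $t_*=0$. In both cases $\psi=r^2u$ is a weak solution on $(0,b)$, and we study it as $t\to t_*$.

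\begin{lemma}\label{L:radiation}
There is a radial finite energy free wave $v_L$ such that $\psi_L=r^2v_L$ and $U=\psi-\psi_L$ satisfy, for every $\eps>0$,
\begin{equation}\label{separation}
\|\vec U(t)\|_{\EEE(\eps t,\infty)}+\|\vec\psi_L(t)\|_{\EEE(0,t/2)}\underset{t\to t_*}{\longrightarrow}0.
\end{equation}
Moreover, $E(\vec U(t))$ has a limit $E_*$ as $t\to t_*$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Choice of $\psi_L$.} Write $G_\pm[\,\cdot\,]$ for the functions given by Lemma \ref{L:rays}, which we apply with $f=0$ to free waves. If $t_*=0$, take the free wave with $\vec\psi_L(0)=\vec\psi(0)$.

If $t_*=\infty$, let $\psi^n$ be the free wave with $\vec\psi^n(n)=\vec\psi(n)$. The sequence $\vec\psi^n(0)$ is bounded in $\EEE$; let $\vec\psi_L(0)$ be a weak limit point. By \eqref{ray-} at $t=n$,
$$\big|G_-[\psi^n](\sigma)-G_-[\psi](\sigma)\big|\lesssim(n+\sigma)^{-1/2},\qquad\sigma>-n.$$
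For free waves, the map from the data to $G_-$ is linear and bounded, hence weakly continuous. So $G_-[\psi_L]=G_-[\psi]$.

The second term of \eqref{separation} tends to $0$, by continuity of $\vec\psi_L$ if $t_*=0$ and by (F2) if $t_*=\infty$.

\smallskip
\noindent\textbf{Step 2.} \emph{The first term of \eqref{separation}.} Let $\eps<\frac12$. Apply Lemma \ref{L:selfsimilar} to $\psi$ and $\psi_L$. In \eqref{ray+} and \eqref{ray-}, for $\eps t\leq r\leq t/\eps$ and any fixed $K$, the part $s\leq Kt$ of the integrals is then $o(t^{-1/2})$, and the rest is $O((Kt)^{-1/2})$. Thus, uniformly on this range of $r$,
$$U=o(1),\qquad D_\pm U=\big(G_\pm[\psi]-G_\pm[\psi_L]\big)(r\pm t)+o(t^{-1/2}).$$
The term involving $G_\pm$ tends to $0$ in $L^2(\eps t,t/\eps)$. If $t_*=0$, this is because the interval shrinks. If $t_*=\infty$, the term is zero for the sign $-$, and is the tail of an $L^2$ function for the sign $+$. Hence $\|\vec U(t)\|_{\EEE(\eps t,t/\eps)}\to0$.

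For $r\geq t/\eps$, Lemma \ref{L:rays} gives $D_\pm U(t,r)=D_\pm U(0,r\pm t)+O(tr^{-3/2})$. Also $\|U(t)-U(0)\|_{L^2(rdr)}\lesssim t$. Therefore
$$\|\vec U(t)\|_{\EEE(t/\eps,\infty)}\lesssim\|\vec U(0)\|_{\EEE(t,\infty)}+\eps=o(1)+\eps,$$
where we used $\vec U(0)=0$ if $t_*=0$. So $\limsup_{t\to t_*}\|\vec U(t)\|_{\EEE(\eps t,\infty)}\lesssim\eps$. The left-hand side is nonincreasing in $\eps$, so it is zero.

\smallskip
\noindent\textbf{Step 3.} \emph{The energy.} We have $|F(U+\psi_L)-F(U)-F(\psi_L)|\lesssim|U\psi_L|$. Splitting the integrals at $r=t/2$ and using \eqref{separation}, we get
$$E(\vec\psi(t))=E(\vec U(t))+E(\vec\psi_L(t))+o(1).$$
The left-hand side is constant by (F1). The term $E(\vec\psi_L(t))$ converges: by continuity if $t_*=0$, and by (F2) and conservation of $\|\vec\psi_L\|_\EEE$ if $t_*=\infty$.
\end{proof}

\subsection{Expansion along an arbitrary sequence of times}

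\begin{lemma}\label{L:limits}
Let $t_n\to t_*$ and $\lambda_n>0$. Along a subsequence, $U(t_n,\lambda_n\cdot)$ converges weakly in $H$ and locally uniformly, either to $0$ or to some $\iota Q_\mu$ with $\iota\in\SSS$, $\mu>0$. In the second case $\lambda_n/t_n\to0$ along the subsequence.
\end{lemma}

\begin{proof}
The sequence is bounded in $H$, so we may assume that it converges in both senses. We may also assume that $\lambda_n/t_n$ is bounded below or tends to $0$. In the first case the limit is $0$ by \eqref{separation}.

In the second case, let $\psi_n(t,r)=\psi(t_n+\lambda_nt,\lambda_nr)$, for $|t|<t_n/\lambda_n$. By \eqref{Holder}, a subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a bounded solution $\Psi$ of \eqref{eqpsi} on $\RR\times(0,\infty)$. By lower semicontinuity, $\|\vec\Psi(t)\|_\EEE$ is essentially bounded. Lemma \ref{L:rays} gives
$$D_\pm\psi_n(t,r)=\lambda_n^{1/2}G_\pm\big(\pm t_n+\lambda_n(r\pm t)\big)+O(r^{-1/2}),$$
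uniformly in $n$. The first term tends to $0$ in $L^2_{\rm loc}$, because
$$\int_{t_n/2<|\sigma|<2t_n}G_\pm(\sigma)^2\,d\sigma\longrightarrow0.$$
Thus $|D_\pm\Psi|\lesssim r^{-1/2}$, and $\Psi$ is non-radiative. By Proposition \ref{P:Liouville} it is $0$ or $\iota Q_\mu$. Finally, $\psi_L(t_n,\lambda_n\cdot)\to0$ locally uniformly by \eqref{separation}, so $U(t_n,\lambda_n\cdot)\to\Psi(0,\cdot)$.
\end{proof}

Set
$$P(t)=\int_0^\infty F(U(t,r))\,\frac{dr}r,\qquad\kappa=\int_0^\infty F(Q)\,\frac{dr}r>0.$$
The equation for $Q$ gives $\|Q\|_H^2=3\kappa$.

\begin{lemma}\label{L:expansion}
Every sequence $t_n\to t_*$ has a subsequence along which
\begin{equation}\label{expansion}
U(t_n)=\sum_{j=1}^J\iota_jQ_{\lambda_{j,n}}+g_n,
\end{equation}
with $J\geq0$, $\iota_j\in\SSS$, $\lambda_{J,n}\ll\dots\ll\lambda_{1,n}\ll t_n$, and
\begin{equation}\label{quantized}
P(t_n)\to J\kappa,\qquad\|(g_n,\pa_tU(t_n))\|_\EEE^2\to2E_*-J\kappa.
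\end{equation}
\end{lemma}

\begin{proof}
We add one term at a time, starting from $J=0$ and extracting subsequences freely. Suppose that \eqref{expansion} holds with $\lambda_{j,n}\ll t_n$, with $|\log(\lambda_{j,n}/\lambda_{k,n})|\to\infty$ for $j\neq k$, and with $g_n(\lambda_{j,n}\cdot)\rightharpoonup0$ in $H$ for each $j$. Then
\begin{equation}\label{Pythagoras}
\|U(t_n)\|_H^2=3J\kappa+\|g_n\|_H^2+o(1).
\end{equation}
If $\|g_n\|_{L^\infty}\not\to0$, choose $r_n$ with $|g_n(r_n)|\geq c>0$. Since $g_n(\lambda_{j,n}\cdot)\to0$ locally uniformly, $|\log(r_n/\lambda_{j,n})|\to\infty$ for each $j$. So $g_n(r_n\cdot)$ and $U(t_n,r_n\cdot)$ have the same limit, and it is nonzero. By Lemma \ref{L:limits} it is some $\iota Q_\mu$, and $r_n\ll t_n$. With $\iota_{J+1}=\iota$ and $\lambda_{J+1,n}=\mu r_n$, our assumptions hold for $J+1$.

By \eqref{Pythagoras} the process stops, and then $\|g_n\|_{L^\infty}\to0$. We put the scales in decreasing order. As $g_n$ is bounded in $L^2(dr/r)$, it tends to $0$ in $L^3(dr/r)$. Since $F(\iota Q)=F(Q)$ for $\iota\in\SSS$, this gives $P(t_n)\to J\kappa$. The second limit follows from \eqref{Pythagoras} and $2E(\vec U)=\|\vec U\|_\EEE^2-2P$.
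\end{proof}

\subsection{End of the proof of Theorem \ref{T:main}}

\noindent\textbf{Step 1.} \emph{The number of solitons.} The function $P$ is continuous and bounded, so its limit points as $t\to t_*$ form an interval. By Lemma \ref{L:expansion} they are integer multiples of $\kappa$. Hence $P(t)\to J\kappa$ for a single $J$, which is the $J$ of every expansion in that lemma.

\smallskip
\noindent\textbf{Step 2.} \emph{The remainder.} We show that $2E_*=J\kappa$. Let $\chi$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, and let
$$Z(t)=\int_0^\infty\chi(r/t)\,(2rp+r\psi\psi_t)\,dr.$$
Both quantities that are differentiated in \eqref{virial} are $O(r\nn)$. By \eqref{separation}, $\int_{\eps t}^{t/2}\nn\,dr\to0$ for every $\eps\in(0,\frac12)$, and so $Z(t)=o(t)$.

Test \eqref{virial} against $\chi(r/t)(1-\chi(r/a))$. The cut-off at scale $a$ produces an error $O(\int_0^a\nn\,dr)$, which disappears as $a\to0$. Using \eqref{separation} again, we get
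\begin{align*}
Z'(t)&=-\int_0^\infty\chi(r/t)\Big(2e-\frac{F(\psi)}r\Big)dr+O\Big(\int_{t/4}^{t/2}\nn\,dr\Big)\\
&=-2E(\vec U(t))+P(t)+o(1)\longrightarrow J\kappa-2E_*.
\end{align*}
Since $Z(2t)-Z(t)=o(t)$, this limit is zero. By \eqref{quantized}, the remainder $(g_n,\pa_tU(t_n))$ in Lemma \ref{L:expansion} always tends to $0$ in $\EEE$.

\smallskip
\noindent\textbf{Step 3.} \emph{Signs and scales.} For $\iota\in\SSS^J$, with the convention $\lambda_0=t$, let
$$d_\iota(t)=\inf_{\lambda_1,\dots,\lambda_J>0}\bigg(\Big\|\vec U(t)-\sum_{j=1}^J(\iota_jQ_{\lambda_j},0)\Big\|_\EEE+\sum_{j=1}^J\frac{\lambda_j}{\lambda_{j-1}}\bigg).$$
The sequence in Lemma \ref{L:expansion} was arbitrary, so $\min_\iota d_\iota(t)\to0$ as $t\to t_*$.

If $c>0$ is small and $d_\iota(t)<c$, then $U(t)$ determines $\iota$. Indeed, $U(t)$ is uniformly close to a sum of $J$ well separated bumps of height $6$. So exactly $J$ components of $\{r:|U(t,r)|>1\}$ contain a point where $|U|>5$, and $\iota_j$ is the sign of $U$ on the $j$-th of them from the right. The sets $\{t:d_\iota(t)<c\}$ are thus disjoint. They are open, by continuity of $\vec U$, and they cover an interval with endpoint $t_*$. One of them contains this interval, so $d_\iota(t)\to0$ for a fixed $\iota$.

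Choose $\lambda_j(t)$ realizing the infimum up to $\min(t,1/t)$, and return to the original unknown and time. If $T_+=\infty$ we obtain statement (2). If $T_+<\infty$ we obtain the expansion in statement (1), with $(v_0,v_1)=(v_L(0),-\pa_tv_L(0))$. In that case $J\geq1$, since otherwise $\vec u(t)$ would converge in $\HHH$, contrary to (F1). \qed

\subsection{Proof of Theorem \ref{T:rigidity}}

Let $\psi=r^2u$, and let $G_-$ be given by Lemma \ref{L:rays} on $(0,\infty)$. By \eqref{transport}, formula \eqref{ray-} with $b=\infty$ holds for all $t\in\RR$. If $G_-$ vanished for both $\psi(t,r)$ and $\psi(-t,r)$, we would have $|D_\pm\psi|\lesssim r^{-1/2}$. Then $\psi$ would be non-radiative, which Proposition \ref{P:Liouville} and the hypothesis exclude.

Reversing time if needed, we may therefore choose $A>0$ such that $G_-\neq0$ in $L^2(-A,A)$. By \eqref{ray-},
$$r^{5/2}(\pa_tu-\pa_ru)=D_-\psi+\tfrac52r^{-1/2}\psi=G_-(r-t)+O(r^{-1/2}).$$
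So there are $t_0>A$ and $\eta_0>0$ such that $\int_{t-A<|x|<t+A}|\nabla_{t,x}u|^2dx\geq\eta_0$ for all $t>t_0$. Take $R_0=t_0-A$. \qed

\appendix

\section{Non-radiative free waves}\label{A:linear}

Recall that $\Omega_A=\{r\geq1/A,\ |t|\leq r+A\}$. The rays in \eqref{NR} that start in $\Omega_A$ stay in it.

\begin{lemma}\label{L:linear}
Let $\phi$ be continuous on $\RR\times(0,\infty)$, with $|\phi|\leq C_Ar^{1/4}$ on $\Omega_A$ for every $A\geq1$. Assume that \eqref{NR} holds in distributions with $S=-\frac{15}4\phi$, and that $\int_1^2\!\int_0^{1/2}\phi^2\,r\,dr\,dt<\infty$. Then $\phi=0$.
\end{lemma}

\begin{proof}
By \eqref{NR}, $\phi$ is $C^1$. Adding the two identities gives $|\pa_t\phi|\leq C_A'r^{-3/4}$ on $\Omega_A$. We may then differentiate under the integral, so $\pa_t\phi$ satisfies the same identities. By induction every $\pa_t^k\phi$ does, and $|\pa_t^k\phi|\leq C_{A,k}\,r^{1/4-k}$ on $\Omega_A$.

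Let $w=r^{1/2}\pa_t^3\phi$ and $K=\sup_{\Omega_A}r^{9/4}|w|<\infty$. Subtracting the two identities gives, on $\Omega_A$,
$$|w_r|\leq\frac{15}4K\int_r^\infty s^{-17/4}\,ds=\frac{15}{13}Kr^{-13/4}.$$
Integrating from $r=\infty$, we find $K\leq\frac{20}{39}K$. So $K=0$ for every $A$, and $\phi$ is a polynomial in $t$.

Suppose $\phi=\sum_{k\leq m}a_k(r)t^k$ with $a_m\not\equiv0$. By \eqref{NR}, $\phi$ solves \eqref{eqpsi} with $f=0$. The coefficient of $t^m$ gives $a_m''+a_m'/r-4a_m/r^2=0$, whose solutions are spanned by $r^{2}$ and $r^{-2}$. The growth bound leaves $a_m=cr^{-2}$ with $c\neq0$. By equivalence of norms on polynomials of degree at most $m$, $\int_1^2\phi^2\,dt\gtrsim r^{-4}$. This is not integrable against $r\,dr$ near $0$, a contradiction.
\end{proof}

\section{A few computations}\label{A:computations}

\begin{proof}[Proof of \eqref{Holder}]
For $t=t'$ this is the Cauchy--Schwarz inequality. If $\tau=|t-t'|>0$, then $\|\psi(t)-\psi(t')\|_{L^2(rdr)}\lesssim\tau$. So the mean of $|\psi(t)-\psi(t')|$ over $[r,r+\tau]$ is $O(\sqrt{\tau/r})$. By the first case, the oscillations of $\psi(t)$ and $\psi(t')$ on this interval obey the same bound.
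\end{proof}

\begin{proof}[Proof of \eqref{laws} and \eqref{virial}]
Multiply \eqref{eqpsi} by $r\psi_t$, by $r^2\psi_r$ and by $2r^2\psi_r+r\psi$, respectively. The product rules involved are justified by mollification in $(t,r)$, since $\psi\in H^1_{\rm loc}$ and $\psi_{tt}-\psi_{rr}\in L^2_{\rm loc}$ on $\{r>0\}$.
\end{proof}

\begin{proof}[Proof of \eqref{weighted}]
By \eqref{laws}, $\pa_t(te+rp)-\pa_r(tp+r\tilde e)=e-r\psi_t^2$. Let $\omega=\sqrt{t^2-r^2}$. Using $e+\tilde e=r(\psi_t^2+\psi_r^2)$, we obtain
\begin{align*}
\pa_t\frac{te+rp}\omega-\pa_r\frac{tp+r\tilde e}\omega
&=\frac{(t^2-r^2)(e-r\psi_t^2)-t(te+rp)-r(tp+r\tilde e)}{\omega^3}\\
&=-\frac{r\,(t\psi_t+r\psi_r)^2}{\omega^3}.
\end{align*}
It remains to note that $t/\omega=\rho(y)$ and $r/\omega^3=\rho'(y)/t^2$.
\end{proof}

\begin{thebibliography}{BCLPZ13}

\bibitem[BCLPZ13]{BuCzLiPaZh13}
A.~Bulut, M.~Czubak, D.~Li, N.~Pavlovi\'c and X.~Zhang, Stability and unconditional uniqueness of solutions for energy critical wave equations in high dimensions, \emph{Comm. Partial Differential Equations} 38 (2013).

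\bibitem[CHS26]{ChHoSh26}
X.~Chen, J.~Holmer and S.~Shen, Conformal soliton resolution for the 3D energy-critical wave equation: elliptic and geometric equivalences, arXiv:2612.11685.

\bibitem[CTZ93]{ChTZ93}
D.~Christodoulou and A.~S.~Tahvildar-Zadeh, On the regularity of spherically symmetric wave maps, \emph{Comm. Pure Appl. Math.} 46 (1993).

\bibitem[CDKM23a]{CoDuKeMe23a}
C.~Collot, T.~Duyckaerts, C.~Kenig and F.~Merle, On channels of energy for the radial linearised energy critical wave equation in the degenerate case, \emph{Int. Math. Res. Not.} (2023).

\bibitem[CDKM23b]{CoDuKeMe23b}
C.~Collot, T.~Duyckaerts, C.~Kenig and F.~Merle, On classification of non-radiative solutions for various energy-critical wave equations, \emph{Adv. Math.} (2023), arXiv:2211.16085.

\bibitem[CDKM24]{CoDuKeMe24}
C.~Collot, T.~Duyckaerts, C.~Kenig and F.~Merle, Soliton resolution for the radial quadratic wave equation in space dimension 6, \emph{Vietnam J. Math.} 52 (2024); preprint of January 2022.

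\bibitem[C\^ot25]{Cote25}
R.~C\^ote, Soliton resolution for energy critical wave type equations, \emph{S\'eminaire Bourbaki}, no.~1235 (2025).

\bibitem[CKLS18]{CoKeLaSc18}
R.~C\^ote, C.~Kenig, A.~Lawrie and W.~Schlag, Profiles for the radial focusing $4d$ energy-critical wave equation, \emph{Comm. Math. Phys.} 357 (2018).

\bibitem[DJKM17]{DuJiKeMe17}
T.~Duyckaerts, H.~Jia, C.~Kenig and F.~Merle, Soliton resolution along a sequence of times for the focusing energy critical wave equation, \emph{Geom. Funct. Anal.} 27 (2017), arXiv:1601.01871.

\bibitem[DKMM22]{DuKeMaMe22}
T.~Duyckaerts, C.~Kenig, Y.~Martel and F.~Merle, Soliton resolution for critical co-rotational wave maps and radial cubic wave equation, \emph{Comm. Math. Phys.} 391 (2022), arXiv:2103.01293.

\bibitem[DKM13]{DuKeMe13}
T.~Duyckaerts, C.~Kenig and F.~Merle, Classification of radial solutions of the focusing, energy-critical wave equation, \emph{Camb. J. Math.} 1 (2013), arXiv:1204.0031.

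\bibitem[DKM23]{DuKeMe23}
T.~Duyckaerts, C.~Kenig and F.~Merle, Soliton resolution for the radial critical wave equation in all odd space dimensions, \emph{Acta Math.} 230 (2023), arXiv:1912.07664.

\bibitem[Fri80]{Fr80}
F.~G.~Friedlander, Radiation fields and hyperbolic scattering theory, \emph{Math. Proc. Cambridge Philos. Soc.} 88 (1980).

\bibitem[JL23]{JeLa23}
J.~Jendrej and A.~Lawrie, Soliton resolution for the energy-critical nonlinear wave equation in the radial case, \emph{Ann. PDE} 9 (2023), Paper No.~18, arXiv:2203.09614.

\bibitem[JK17]{JiKe17}
H.~Jia and C.~Kenig, Asymptotic decomposition for semilinear wave and equivariant wave map equations, \emph{Amer. J. Math.} 139 (2017).

\bibitem[KM08]{KeMe08}
C.~Kenig and F.~Merle, Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation, \emph{Acta Math.} 201 (2008).

\bibitem[MM00]{MaMe00}
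Y.~Martel and F.~Merle, A Liouville theorem for the critical generalized Korteweg--de Vries equation, \emph{J. Math. Pures Appl.} 79 (2000).

\bibitem[MZ03]{MeZa03}
F.~Merle and H.~Zaag, Determination of the blow-up rate for the semilinear wave equation, \emph{Amer. J. Math.} 125 (2003).

\bibitem[She19]{Sh19}
R.~Shen, Long time behaviour of finite-energy radial solutions to energy subcritical wave equation in higher dimensions, arXiv:1912.12913.

\bibitem[ST10]{StTa10}
J.~Sterbenz and D.~Tataru, Regularity of wave-maps in dimension $2+1$, \emph{Comm. Math. Phys.} 298 (2010).

\bibitem[Str84]{St84}
M.~Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, \emph{Math. Z.} 187 (1984).

\end{thebibliography}
\end{document}
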